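\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}[1]{\llbracket #1\rrbracket}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\brac}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\title{Laurent polynomials, hypersimplices, and saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a conjecture of Sturmfels, Erman, Smith, and V\'arilly-Alvarado \cite{ESV} showed that an Eulerian number counts the Laurent polynomials with the longest run of powers having vanishing constant term. Liu \cite{Liu} obtained this number as the volume of a hypersimplex and asked for a bijection with permutations. We show that the hypersimplex is itself a space of Laurent polynomials. For sparse polynomials with a fixed number of terms and large degree, we deduce unconditionally that almost all of the expected solutions exist, are simple, and satisfy Sturmfels's conjecture, and we match them with permutations. We also prove an equidistribution theorem for high powers of arbitrary Laurent polynomials, and the exact conjecture in a range of sparse cases. The general conjecture remains open.
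\end{abstract}

\maketitle

\section{Introduction}

Let $m$ and $n$ be positive integers with sum $N$, and let $f(z)=z^{-m}+\cdots+z^n$ be a complex Laurent polynomial that is doubly monic, meaning that both extreme coefficients are $1$. Write $\cst{f^k}$ for the constant term of $f^k$. Duistermaat and van der Kallen \cite{DK} proved that $\cst{f^k}\neq0$ for some $k\geq1$, and a conjecture of Sturmfels (see \cite[\S2.5]{Sturmfels} and \cite[Conjecture~1]{ESV}) predicts that one can take $k\leq N$. The extreme cases would then be the solutions of
\begin{equation}\label{eq-main}
\cst{f^1}=\cst{f^2}=\cdots=\cst{f^{N-1}}=0.
\end{equation}
Assuming the conjecture, Erman, Smith, and V\'arilly-Alvarado \cite{ESV} showed that the number of solutions, with multiplicity, is the Eulerian number $\brac{N-1}{m-1}$, which counts the permutations in $S_{N-1}$ with $m-1$ descents. Liu \cite{Liu} derived the same number from Bernstein's theorem, as the volume of the hypersimplex
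\[\Delta_{m,N}=\{\theta\in[0,1]^N\mid \theta_1+\cdots+\theta_N=m\}.\]

Both papers also treat sparse polynomials. Suppose that $N=dL$ and $\gcd(m,d)=1$, and call $f$ \emph{$d$-sparse} if $f(z)=z^{-m}G(z^d)$ for a polynomial $G$. Then \eqref{eq-main} consists of $L-1$ nontrivial equations in $L-1$ unknowns. Its expected number of solutions, written $\brac{N-1}{m-1}_d$, counts the $w\in S_{N-1}$ with $m-1$ descents for which the cyclic word $0w_1\cdots w_{N-1}$ is unchanged when $L$ is added to each letter modulo $N$.

This leaves two problems. First, without the conjecture these numbers are only upper bounds for the number of isolated solutions. Second, neither argument attaches a permutation to a solution, and \cite{Liu} closes by asking for such a correspondence. In this paper we solve both problems asymptotically. Our starting point is that the hypersimplex, which enters \cite{Liu} as a Newton polytope, also parametrizes Laurent polynomials.

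Call $f$ \emph{balanced} if there is a Jordan curve around the origin that passes through $N$ distinct critical points of $f$, on which $|f|$ is constant, and inside which $|f|$ is larger. Number the critical points $c_1,\dots,c_N=c_0$ counterclockwise along the curve (Section~\ref{sec-balanced} specifies where to start). Let $2\pi\theta_j$ be the decrease in $\arg f$ from $c_{j-1}$ to $c_j$, and call $\theta$ the \emph{angle vector} of $f$.

\begin{thm}\label{thm-moduli}
The angle vector is a bijection from the balanced doubly monic Laurent polynomials to the relative interior of $\Delta_{m,N}$, and its inverse $\theta\mapsto f_\theta$ is real analytic. The balanced $f$ whose critical values form a regular $N$-gon centered at the origin correspond bijectively to the $w\in S_{N-1}$ with $m-1$ descents, by the rule $f(c_j)=e^{-2\pi i w_j/N}f(c_0)$.
\end{thm}

We write $f_w$ for the polynomial corresponding to $w$. Our main theorem shows that for sparse polynomials, almost every $f_w$ approximates a true solution. Call a solution \emph{nondegenerate} if it is simple (the Jacobian of the nontrivial equations is invertible) and the next constant term, here $\cst{f^N}$, is nonzero.

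\begin{thm}\label{thm-main}
Fix $L\geq2$, let $N=dL$ with $\gcd(m,d)=1$, and consider \eqref{eq-main} for $d$-sparse $f$.
\begin{enumerate}
\item[(a)] As $d\to\infty$, there are $(1-o(1))\brac{N-1}{m-1}_d$ nondegenerate solutions, uniformly in $m$.
\item[(b)] Suppose that $m/N$ tends to a limit in $(0,1)$, and let $\epsilon>0$. There is a constant $C$ such that, for large $d$, a proportion at least $1-\epsilon$ of the permutations $w$ counted by $\brac{N-1}{m-1}_d$ can be matched with distinct nondegenerate solutions, the one matched with $w$ having coefficients within $C/d$ of those of $f_w$.
\item[(c)] If $d$ has a prime factor greater than $L\min(m,n)$, then there are exactly $\brac{N-1}{m-1}_d$ solutions, all nondegenerate. In particular, Sturmfels's conjecture holds for these $d$-sparse polynomials.
\end{enumerate}
\end{thm}

Sparsity is not needed if one takes high powers instead. Volumes are normalized throughout so that the standard simplex has volume $1$.

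\begin{thm}\label{thm-powers}
Fix $m$ and $n$. As $s\to\infty$, the system $\cst{f^s}=\cst{f^{2s}}=\cdots=\cst{f^{(N-1)s}}=0$ has $(1-o(1))\,s^{N-1}\brac{N-1}{m-1}$ simple solutions with $\cst{f^{Ns}}\neq0$. Moreover, for every continuous function $\psi$ of the coefficients with compact support,
\[\lim_{s\to\infty}\frac1{s^{N-1}}\sum_f\psi(f)=\int_{\Delta_{m,N}}\psi(f_\theta)\,d\theta,\]
where the sum runs over the isolated solutions.
\end{thm}

Thus each permutation, through its simplex in Stanley's triangulation \cite{Stanley} of $\Delta_{m,N}$, accounts for about $s^{N-1}$ solutions. We do not prove Sturmfels's conjecture in general, and these results do not settle the case $d=s=1$.

Several of our tools are classical. Arnold \cite{Arnold} classified Laurent polynomials with distinct critical values by graphs with one cycle, and the balanced ones are those whose graph is the cycle itself. We build them by gluing flat cylinders, as is standard for meromorphic differentials (see \cite{Boissy}). We then use the saddle point method to construct enough solutions to nearly exhaust the bound from Bernstein's theorem. This kind of counting argument is familiar from complex dynamics \cite{BD}.

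\section{Preliminaries}

In this section we put Theorems~\ref{thm-main} and~\ref{thm-powers} in a common form, recall the alcove triangulation, and solve a model system of equations.

\subsection{Bernstein's bound}

Fix $L\geq2$. For positive integers $m$ and $d$ with $m<dL$, not necessarily coprime, let
\[G(x)=1+a_1x+\cdots+a_{L-1}x^{L-1}+x^L,\qquad g(x)=x^{-m}G(x)^d,\]
and consider the system
\begin{equation}\label{eq-g}
\cst{g^1}=\cst{g^2}=\cdots=\cst{g^{L-1}}=0.
\end{equation}
A solution is nondegenerate if it is simple and $\cst{g^L}\neq0$.

If $\gcd(m,d)=1$ and $f(z)=z^{-m}G(z^d)$, then $\cst{f^{dk}}=\cst{g^k}$, while $\cst{f^j}=0$ for $d\nmid j$. So \eqref{eq-g} is the system in Theorem~\ref{thm-main}. Replacing $(m,d,L)$ by $(sm,s,N)$ gives the system in Theorem~\ref{thm-powers}. Let
\[\Pi=\{y\in[0,d]^L\mid y_1+\cdots+y_L=m\}.\]

\begin{thm}[\cite{Liu}]\label{thm-bound}
The system \eqref{eq-g} has at most $\Vol\Pi$ isolated solutions, counted with multiplicity.
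\end{thm}

Indeed, write $G=\prod(1+r_jx)$ with $\prod r_j=1$. The map $r\mapsto G$ is finite and flat of degree $L!$, and the Newton polytope of $\cst{g^k}$ in the variables $r$ is $k\Pi$. The mixed volume in Bernstein's theorem \cite{Bernstein} is $L!\Vol\Pi$ by the computation in \cite[\S\S3--4]{Liu}, which does not use coprimality.

\subsection{Alcoves}\label{sec-alcoves}

Let $H=\{y\in\CC^L\mid\sum y_j=m\}$ and $\Lambda=\{y\in\ZZ^L\mid\sum y_j=0\}$. For $y\in H$ put $Y_0=0$ and $Y_j=y_1+\cdots+y_j$. The hyperplanes on which some $Y_j-Y_k$ with $0\leq k<j<L$ is an integer cut the real points of $H$ into simplices of volume $1$, called \emph{alcoves}, and $\Pi$ is a union of alcoves \cite{LP}. Their barycenters are the points for which $LY_1,\dots,LY_{L-1}$ are integers congruent modulo $L$ to $1,\dots,L-1$ in some order.

Suppose that $\gcd(m,d)=1$ and $N=dL$. Extend a barycenter $y\in\Pi$ periodically and set
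\begin{equation}\label{eq-w}
w_j=LY_j\bmod N\qquad(1\leq j<N).
\end{equation}
By the proof of \cite[Theorem~4.1]{Liu}, this is a bijection from the alcoves of $\Pi$ to the permutations counted by $\brac{N-1}{m-1}_d$. For $d=1$ it is the labelling of Stanley's triangulation \cite{Stanley}.

\subsection{Weighted power sums}

Call $\mu\in\CC^L$ \emph{nonresonant} if no nonempty set of its coordinates has sum zero. Define functions on $H$ by
\[S_k(y)=\sum_{j=1}^L\mu_je^{-2\pi ikY_j},\]
and let $Z(\mu)$ be the set of common zeros of $S_1,\dots,S_{L-1}$. The next lemma is known from work on fixed point multipliers \cite{Sugiyama} and on residues of differentials \cite{GT}; we include the short proof.

\begin{lem}\label{lem-power}
If $\mu$ is nonresonant, then $Z(\mu)$ is a union of $(L-1)!$ cosets of $\Lambda$. Each of its points is a simple zero at which $S_L\neq0$. If the $\mu_j$ are all equal, then $Z(\mu)$ is the set of barycenters of alcoves.
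\end{lem}

\begin{proof}
Consider the equations $\sum\mu_jV_j^k=0$ for $1\leq k<L$ in $\PP^{L-1}$. If the coordinates of a solution took fewer than $L$ distinct nonzero values, then by the Vandermonde determinant the weights belonging to each such value would sum to zero. Hence the coordinates of every solution are distinct and nonzero. The same determinant now shows that the solution is simple and that $\sum\mu_jV_j^L\neq0$. By B\'ezout's theorem there are $(L-1)!$ solutions. For equal weights, they are the orderings of the $L$th roots of unity. Finally, $V_j=e^{-2\pi iY_j}$ identifies $H/\Lambda$ with the torus in $\PP^{L-1}$.
\end{proof}

The nonresonant vectors form a connected set. Following the simple zeros along a path in this set from $\mu$ to $(1,\dots,1)$ gives a bijection from $Z(\mu)$ to the set of barycenters. It commutes with translation by $\Lambda$, so it moves points by a bounded distance. Changing $m$ only translates the whole picture by an integer vector, so the bound is independent of $m$.

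\section{Balanced polynomials}\label{sec-balanced}

We now prove a version of Theorem~\ref{thm-moduli} in which the order of the pole is a real number $\alpha$ with $0\leq\alpha<L$. The case $\alpha=0$ is needed for the uniformity in Theorem~\ref{thm-main}(a).

Let $\mathcal P$ be the affine space of monic polynomials $P$ of degree $L$ with $P(0)=0$. Put
\[\phi=\frac{\log(1+\alpha P)}{\alpha}-\log x,\qquad \omega=d\phi=\frac{Q}{1+\alpha P}\,\frac{dx}x,\qquad Q=xP'-\alpha P-1,\]
where $\phi=P-\log x$ if $\alpha=0$. The function $u=\re\phi$ is single valued. For $\alpha>0$, the formula $G(x)=1+\alpha P(\alpha^{-1/L}x)$ identifies $\mathcal P$ with the doubly monic polynomials $G$. When $\alpha=m/d$, the Laurent polynomial
\[g_P=x^{-m}(1+\alpha P)^d=e^{m\phi}\]
is obtained from $g$ by rescaling $x$ and multiplying by a constant. We may therefore regard \eqref{eq-g} as a system on $\mathcal P$.

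Call $P$ \emph{$\alpha$-balanced} if there is a Jordan domain $D\subset\CC$ containing $0$ such that $u$ has a constant value $u_0$ on $\partial D$, $u>u_0$ in $D$, and $\partial D$ contains $L$ distinct zeros of $\omega$. These zeros, the \emph{saddles}, are then simple, and $\omega$ has no others. At each saddle the level set $u=u_0$ has four branches, which separate two hills from two valleys. Since $\partial D$ is a Jordan curve, exactly one of the hills lies in $D$.

To number the saddles, travel counterclockwise around $\partial D$ while continuing $\arg x$, and list the saddles met as $c_j$ for $j\in\ZZ$, so that $\arg c_{j+L}=\arg c_j+2\pi$. We have $c_1\cdots c_L=(-1)^{L-1}/(L-\alpha)$, and shifting the indices by one changes $\sum_{j=1}^L\arg c_j$ by $2\pi$. We use the unique indexing for which this sum is $(L+1)\pi$. Note that replacing $P(x)$ by $P(e^{2\pi i/L}x)$ shifts the numbering by one step.

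Let $e_j$ be the arc of $\partial D$ from $c_{j-1}$ to $c_j$, and define the \emph{normalized angle vector} by
\[\vartheta_j=-\frac1{2\pi i}\int_{e_j}\omega\qquad(1\leq j\leq L).\]
These numbers are positive because $u$ is constant on $e_j$ and increases into $D$. They sum to $1$ because the only pole of $\omega$ in $D$ is the origin. For $(\alpha,P)$ near a balanced pair, the saddles vary holomorphically, and so do the same integrals taken over nearby paths between them. We denote these by $\ell_j(\alpha,P)$; they still sum to $1$.

\begin{lem}\label{lem-local}
Let $P_0$ be $\alpha_0$-balanced. Then $P\mapsto\ell(\alpha_0,P)$ is a local biholomorphism at $P_0$ from $\mathcal P$ to the hyperplane $\sum\ell_j=1$. If $(\alpha,P)$ is near $(\alpha_0,P_0)$, $\alpha\geq0$, and $\ell(\alpha,P)$ is real, then $P$ is $\alpha$-balanced with normalized angle vector $\ell(\alpha,P)$.
\end{lem}

\begin{proof}
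A tangent vector $\dot P$, of degree less than $L$ and with $\dot P(0)=0$, changes $\phi(c_j)$ at the rate $\dot P(c_j)/(1+\alpha_0P_0(c_j))$. If it does not change $\ell$, these rates have a common value $\lambda$. Then $\dot P-\lambda(1+\alpha_0P_0)$ vanishes at all the saddles, so it equals $\kappa Q$ for a constant $\kappa$. The constant terms give $\kappa=\lambda$, and the coefficients of $x^L$ give $-\lambda\alpha_0=\kappa(L-\alpha_0)$. Hence $\kappa=\lambda=0$ and $\dot P=0$, which proves the first claim.

Near $c_j$ the function $\phi-\phi(c_j)$ is the square of a local coordinate, and at the other points of $\partial D$ the function $\phi$ is itself a local coordinate. These coordinates vary holomorphically with $(\alpha,P)$. So the segment from $\phi(c_{j-1})$ to $\phi(c_j)$ lifts to an arc close to $e_j$, and these arcs form a Jordan curve close to $\partial D$. If $\ell$ is real, the segments are vertical and $u$ is constant on the curve. The curve encloses no root of $1+\alpha P$, so $u$ is larger inside by the minimum principle. The numbering of the saddles persists by continuity.
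\end{proof}

Let $\Theta_\alpha=\{\vartheta\in\RR^L\mid\sum\vartheta_j=1,\ \vartheta_j>0,\ \alpha\vartheta_j<1\}$.

\begin{thm}\label{thm-balanced}
For $0\leq\alpha<L$, the normalized angle vector is a bijection from the $\alpha$-balanced polynomials to $\Theta_\alpha$. Its inverse $\vartheta\mapsto P^\alpha_\vartheta$ is real analytic.
\end{thm}

\begin{proof}
Let $P$ be balanced. We first describe the sphere with the flat metric $|\omega|$.

Suppose that $\alpha>0$. The roots of $1+\alpha P$ are simple, since a multiple root would be a root of $Q$ and would leave $\omega$ with fewer than $L$ zeros. Thus $\omega$ has simple poles at $0$, at $\infty$, and at these $L$ roots, with residues $-1$, $1-L/\alpha$, and $1/\alpha$ respectively. As $u$ has no critical point off the level $u_0$, each component of the complement of this level set is a half-infinite cylinder ending at one pole. So $u>u_0$ on two components $D$ and $D_\infty$, and $u<u_0$ on $L$ components of circumference $2\pi/\alpha$, which we call \emph{beads}.

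At each saddle, one hill lies in $D$ and the other in $D_\infty$. Hence the edges around a bead belong alternately to $\partial D$ and $\partial D_\infty$. Each bead has a saddle on its boundary: otherwise that boundary would be a smooth closed curve forming all of $\partial D$ or $\partial D_\infty$, and both of these have corners. So each of the $L$ beads borders at least one of the $L$ arcs $e_j$, and therefore exactly one. The bead along $e_j$ is bounded by $e_j$, of length $2\pi\vartheta_j$, and by one edge of $\partial D_\infty$, of length $2\pi(1/\alpha-\vartheta_j)$. In particular, $\vartheta\in\Theta_\alpha$, and the beads form a necklace separating $D$ from $D_\infty$.

Now suppose that $\alpha=0$. Since $P$ has degree $L$, the level set $u=u_0$ has $2L$ branches going to infinity. By the maximum principle, $D$ is the only bounded component of its complement. So the two edges at each saddle that do not lie on $\partial D$ go to infinity, and together these are all $2L$ branches. They cut the exterior of $D$ into $2L$ simply connected regions. On each region, $\phi$ is a proper unramified map to a half-plane, hence an isomorphism. The picture is as before, except that each bead is now a half-plane and $D_\infty$ is replaced by $L$ half-planes, one at each saddle.

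In both cases the pieces and their gluing are determined by $\vartheta$. So two balanced polynomials with the same $\vartheta$ are related by an automorphism of the sphere that fixes $0$ and $\infty$ and matches the forms and the numbered saddles. This automorphism is $x\mapsto\lambda x$, where $\lambda^L=1$ because both polynomials are monic. It preserves the numbering only if $\lambda=1$. This proves injectivity.

Conversely, given $\vartheta\in\Theta_\alpha$, glue cylinders and half-planes by translations in the pattern just described, taking right half-cylinders or half-planes for the hills and left ones for the beads. Filling in the ends gives a sphere with a meromorphic form $\omega$ that has $L$ simple zeros. The end of each cylinder is a simple pole with the residue listed above. For $\alpha=0$, the cyclic chain of $2L$ half-planes gives one pole of order $L+1$ (see \cite[\S3.3]{Boissy}). Choose a coordinate $x$ that puts the end of $D$ at $0$ and the outer pole at $\infty$. The poles then force $\omega=d\phi$ for a polynomial $P$ of degree $L$ with $P(0)=0$. There are $L$ rescalings of $x$ that make $P$ monic, and one of them gives the required numbering. This proves surjectivity.

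By Lemma~\ref{lem-local}, the inverse is locally the restriction of a holomorphic map to real points, so it is real analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-moduli}]
Take $L=N$, $\alpha=m$, and $f(z)=z^{-m}G(z)$. After rescaling $z$, the functions $\log|f|$ and $mu$ differ by a constant. So $f$ is balanced exactly when $P$ is, and then $\theta=m\vartheta$. The first claim is now Theorem~\ref{thm-balanced}. Since
\[f(c_j)=e^{-2\pi i(\theta_1+\cdots+\theta_j)}f(c_0),\]
the critical values form a regular $N$-gon exactly when $\theta$ is the barycenter of an alcove. The second claim follows from \eqref{eq-w} with $d=1$.
\end{proof}

\begin{ex}
Let $f=z^{-1}+a+z$. The critical values are $a\pm2$, and the balanced polynomials are those with $a=2i\cot\pi t$ for $0<t<1$, where $t$ is a coordinate of the angle vector. For such $a$, Laplace's integral shows that $\cst{f^s}$ is a nonzero multiple of the Legendre polynomial of degree $s$ evaluated at $\cos\pi t$. So for $m=n=1$, Theorem~\ref{thm-powers} is the arcsine law for the zeros of Legendre polynomials.
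\end{ex}

\section{Proof of the main theorem}

Near a balanced polynomial, all $L$ saddles contribute comparably to the constant terms. This turns \eqref{eq-g} into a perturbation of the system in Lemma~\ref{lem-power}.

\begin{lem}\label{lem-saddle}
Let $P_0$ be $\alpha_0$-balanced. On a neighborhood of $(\alpha_0,P_0)$ there are nowhere vanishing holomorphic functions $\mu_1,\dots,\mu_L$ such that, uniformly for $(m/d,P)$ in this neighborhood and $1\leq k\leq L$,
\[\sqrt{2\pi mk}\,\cst{g_P^k}=\sum_{j=1}^L\bigl(\mu_j(m/d,P)+O(1/m)\bigr)\,g_P(c_j)^k.\]
\end{lem}

\begin{proof}
We have $\cst{g_P^k}=\frac1{2\pi i}\oint e^{mk\phi}\,dx/x$ over any contour that winds once around $0$. Near $c_j$, choose a coordinate $\tau$, holomorphic in the parameters, with $\phi=\phi(c_j)-\tau^2$. At $(\alpha_0,P_0)$, push the arcs $e_j$ slightly outward. This gives a contour that follows the real $\tau$-axis through each saddle and satisfies $u<u_0$ away from the saddles. Fix the sign of $\tau$ so that it increases along the contour.

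For nearby parameters, use the segments $-\rho\leq\tau\leq\rho$, for a fixed small $\rho$, joined by arcs close to the rest of this contour. After shrinking the neighborhood, there is a $\delta>0$ such that $u\leq\min_ju(c_j)-\delta$ on the joining arcs. Their contribution is absorbed by the error term. The segment through $c_j$ contributes
\[\frac{g_P(c_j)^k}{2\pi i}\int_{-\rho}^{\rho}e^{-mk\tau^2}\,\frac{d\log x}{d\tau}\,d\tau=\frac{g_P(c_j)^k}{\sqrt{2\pi mk}}\bigl(\mu_j+O(1/m)\bigr),\]
where $\mu_j$ is the value of $\frac1{i\sqrt2}\frac{d\log x}{d\tau}$ at $\tau=0$.
\end{proof}

At a balanced polynomial, the weights $\mu_j$ involve no choices. So for fixed $\alpha$ they define a real analytic map $\mu\colon\Theta_\alpha\to\CC^L$.

\begin{lem}\label{lem-generic}
The vector $\mu(\vartheta)$ is nonresonant outside a closed subset of $\Theta_\alpha$ of measure zero.
\end{lem}

\begin{proof}
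Rotating $x$ by $e^{2\pi i/L}$ shifts both $\vartheta$ and $\mu$ cyclically. By Theorem~\ref{thm-balanced}, the polynomial at the center $(1/L,\dots,1/L)$ is fixed by this rotation, so its weights are equal, and they are nonzero. Each nonempty partial sum of the $\mu_j$ is therefore a real analytic function on the convex set $\Theta_\alpha$ that is not identically zero.
\end{proof}

We can now construct the solutions.

\begin{thm}\label{thm-count}
Let $(m,d)$ run through a sequence with $m\to\infty$ and $m/d\to\alpha_0\in[0,L)$, and let $\epsilon>0$. There is a constant $C$ such that, for all large $m$, at least $(1-\epsilon)\Vol\Pi$ alcoves of $\Pi$ can be matched with distinct nondegenerate solutions of \eqref{eq-g}. The solution matched with the alcove with barycenter $y$ lies within $C/m$ of $P^{m/d}_{y/m}$.
\end{thm}

\begin{proof}
Fix $\vartheta^0\in\Theta_{\alpha_0}$ such that $\mu^0=\mu(\vartheta^0)$ is nonresonant. Form $S_1,\dots,S_L$ with the weights $\mu^0$. Choose a path of nonresonant vectors to obtain a bijection from $Z(\mu^0)$ to the barycenters, as after Lemma~\ref{lem-power}.

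Choose a radius so small that the closed balls around the points of $Z(\mu^0)$ in $H$ are disjoint. Simple zeros persist under small holomorphic perturbations, and there are only finitely many balls modulo $\Lambda$. So by Lemma~\ref{lem-power} there is an $\eta>0$, independent of $m$, with the following property. If $F_1,\dots,F_L$ are holomorphic on one of the balls and $|F_k-S_k|<\eta$ there, then $F_1,\dots,F_{L-1}$ have a simple common zero in the ball at which $F_L\neq0$.

By Lemma~\ref{lem-local} and the implicit function theorem, there is a holomorphic map $P(\alpha,\ell)$ near $(\alpha_0,\vartheta^0)$ that inverts $P\mapsto\ell(\alpha,P)$ and takes the value $P^{\alpha_0}_{\vartheta^0}$ at that point. For $y\in H$ with $y/m$ near $\vartheta^0$, put $P=P(m/d,y/m)$ and
\[F_k(y)=\sqrt{2\pi mk}\;g_P(c_0)^{-k}\,\cst{g_P^k}.\]
The definition of $\ell$ gives $g_P(c_j)=e^{-2\pi iY_j}g_P(c_0)$. Hence, by Lemma~\ref{lem-saddle},
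\[F_k(y)=\sum_{j=1}^L\bigl(\mu_j(m/d,P)+O(1/m)\bigr)e^{-2\pi ikY_j}.\]
The imaginary part of $y$ is bounded on the union of the balls, and the $\mu_j$ are continuous. So there is a neighborhood $U$ of $\vartheta^0$ in $\Theta_{\alpha_0}$ such that, for large $m$, we have $|F_k-S_k|<\eta$ on every ball whose center corresponds to a barycenter in $mU$.

Each barycenter $y\in mU$ thus yields a nondegenerate solution $P(m/d,y'/m)$ with $|y'-y|=O(1)$. Different barycenters yield different points $y'$, and hence different solutions. By Lemma~\ref{lem-local}, the polynomial $P(m/d,y/m)$ is balanced with normalized angle vector $y/m$. It therefore equals $P^{m/d}_{y/m}$, and $y$ lies in $\Pi$. Its distance from the solution is $O(1/m)$.

By Lemma~\ref{lem-generic}, we can choose finitely many disjoint closed boxes $U_1,\dots,U_r$ in $\Theta_{\alpha_0}$, each contained in a neighborhood $U$ as above, with total volume at least $(1-\epsilon/2)\Vol\Theta_{\alpha_0}$. As $m\to\infty$, the solutions coming from $U_t$ approach the compact set $\{P^{\alpha_0}_\vartheta\mid\vartheta\in U_t\}$. These sets are disjoint by Theorem~\ref{thm-balanced}, so for large $m$ different boxes yield different solutions.

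Finally, $mU_t$ contains $(1+o(1))m^{L-1}\Vol U_t$ barycenters, while
\[\Vol\Pi=m^{L-1}\Vol\Theta_{m/d}=(1+o(1))m^{L-1}\Vol\Theta_{\alpha_0}.\]
Summing over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-powers}]
Apply Theorem~\ref{thm-count} with $(sm,s,N)$ in place of $(m,d,L)$. Then $\Pi=s\Delta_{m,N}$ has volume $s^{N-1}\brac{N-1}{m-1}$. Since $\epsilon$ is arbitrary, Theorem~\ref{thm-bound} gives the asymptotic count.

The solution matched with $y$ lies within $O(1/s)$ of $f_{y/s}$. At most $\epsilon\Vol\Pi$ alcoves are unmatched, and by Theorem~\ref{thm-bound} so are at most $\epsilon\Vol\Pi$ isolated solutions. Hence $s^{1-N}\sum_f\psi(f)$ differs by $O(\epsilon)+o(1)$ from the sum $s^{1-N}\sum_y\psi(f_{y/s})$ over all barycenters in $\Pi$. This is a Riemann sum for the integral.
\end{proof}

To finish the proof of Theorem~\ref{thm-main}, it remains to treat bounded $m$. We do this in the next section, where the answer turns out to be exact.

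\section{Refinement}

When $d$ is large compared with $m$, we can compare \eqref{eq-g} with its degeneration at $d=0$.

\begin{thm}\label{thm-exact}
Fix $m$ and $L$. For all but finitely many $d$, and for every $d$ with a prime factor $p>mL$, the system \eqref{eq-g} has exactly $\Vol\Pi=m^{L-1}$ solutions, all nondegenerate.
\end{thm}

\begin{proof}
We may assume $d\geq m$, so that $\Pi$ is a dilated simplex of volume $m^{L-1}$. Allow the leading coefficient $a_L$ of $G$ to vary, and write $[x^r]$ for the coefficient of $x^r$. For $1\leq k\leq L$ put
\[E_k(\lambda,a)=\frac{[x^{mk}]\,G^{\lambda k}}{\lambda k}=\sum_{j=1}^{mk}\frac{(\lambda k-1)\cdots(\lambda k-j+1)}{j!}\,[x^{mk}](G-1)^j.\]
This is a polynomial in $\lambda$ and $a$ over $\ZZ[1/(mL)!]$. It is homogeneous of degree $mk$ when $a_j$ has degree $j$, and $E_k(d,a)=\cst{g^k}/(dk)$ when $a_L=1$. Consider the following two properties of $\lambda$.
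\begin{enumerate}
\item[(i)] The only common zero of $E_1,\dots,E_L$ is $a=0$.
\item[(ii)] The polynomials $E_1,\dots,E_{L-1}$ have at least $m^{L-1}$ simple common zeros on the hyperplane $a_L=1$.
\end{enumerate}

Both hold for $\lambda=0$ over any algebraically closed field of characteristic $0$ or $p>mL$. Indeed, writing $G=\prod(1-\rho_jx)$, we have
\[E_k(0,a)=[x^{mk}]\log G=-\frac1{mk}\sum_j\rho_j^{mk},\]
so Newton's identities give (i). For (ii), the equations say that $\prod\rho_j=(-1)^L$ and that the $\rho_j^m$ are the $L$ distinct roots of $T^L+(-1)^{L(m+1)}$. We may choose the $m$th roots of $L-1$ of these freely, and the product determines the last. This gives $m^{L-1}$ polynomials $G$. Each is a simple zero, because the $\rho_j$ are distinct and the forms $\sum_j\rho_j^{mk}\,d\rho_j/\rho_j$ for $0\leq k<L$ are independent by the Vandermonde determinant.

Now let $\lambda$ have positive valuation in an algebraically closed valued field whose residue characteristic is $0$ or greater than $mL$. A nonzero common zero of $E_1,\dots,E_L$ could be rescaled to be integral with nonzero reduction, so (i) holds for $\lambda$. Property (ii) holds by Hensel's lemma.

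Taking $\lambda=d$ in $\overline{\QQ}_p\cong\CC$ covers the case in which a prime $p>mL$ divides $d$. Taking $\lambda$ to be the variable in the field of complex Puiseux series shows that (i) and (ii) hold generically. As they are constructible conditions, they hold for all but finitely many complex $\lambda$.

Suppose finally that (i) and (ii) hold for $\lambda=d$. By (i), the common zeros of $E_1,\dots,E_{L-1}$ in weighted projective space avoid the hypersurface $E_L=0$, so there are finitely many. Hence every solution of \eqref{eq-g} is isolated and has $\cst{g^L}\neq0$. By Theorem~\ref{thm-bound}, there are no solutions besides the $m^{L-1}$ simple ones in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Section~\ref{sec-alcoves}, $\Vol\Pi=\brac{N-1}{m-1}_d$. The substitution $z\mapsto1/z$ exchanges $m$ and $n$ and preserves both the number of nondegenerate solutions and $\Vol\Pi$. So in (a) and (c) we may assume $m\leq n$. Part (c) is then Theorem~\ref{thm-exact}.

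For (a), every sequence of pairs $(m,d)$ with $d\to\infty$ has a subsequence along which either $m$ is constant, or $m\to\infty$ and $m/d$ converges in $[0,L/2]$. Theorem~\ref{thm-exact} applies in the first case, and Theorems~\ref{thm-count} and~\ref{thm-bound} apply in the second. In both cases the number of nondegenerate solutions divided by $\Vol\Pi$ tends to $1$. This proves (a).

For (b), let $y\in\Pi$ be a barycenter, let $G$ correspond to $P^{m/d}_{y/m}$, and put $f(z)=z^{-m}G(z^d)$. Since $f(z)^d=g(z^d)$, the polynomial $f$ is balanced, and its curve is the preimage under $z\mapsto z^d$ of the rescaled curve $\partial D$. The two numberings of critical points are compatible, because
\[\frac1d\sum_{j=1}^N\arg c_j=\frac1d\sum_{t=0}^{d-1}\bigl((L+1)\pi+2\pi tL\bigr)=(N+1)\pi.\]
So the angle vector of $f$ is $(y,y,\dots,y)/d$, and $f=f_w$ for the permutation $w$ in \eqref{eq-w}. Since $m/d$ has a positive limit, Theorem~\ref{thm-count} gives (b).
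\end{proof}

\begin{rmk}
The matching in Theorem~\ref{thm-main}(b) depends on the chosen paths of weights. Near the center of the polytope no choice is needed. There we may take $\mu^0$ to have equal coordinates, so that the balls are centered at the barycenters, and we may take the balls so small that $\re y'$ lies in the same alcove as $y$. The critical values of the solution are $v_j=e^{-2\pi iY'_j/d}v_0$, where $y'$ is extended periodically. Hence $w_j$ is the position of $v_j$ in the clockwise order of the critical values, counted from $v_0$. For a positive proportion of the permutations, $w$ can therefore be read off from the solution by the same rule as from $f_w$.
\end{rmk}

\section{Concluding remarks}

Theorem~\ref{thm-count} gives no information near the boundary of $\Pi$ or near the resonant weights. These regions account for a vanishing proportion of the expected solutions, but a single degenerate solution would contradict Sturmfels's conjecture. Outside the range of Theorem~\ref{thm-exact}, we have excluded neither such solutions nor components of positive dimension.

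The polynomials $f_w$ are defined for all $m$ and $n$, so they are natural starting points for the case $d=1$ as well. Is it true that, as $N\to\infty$, almost every $f_w$ can be deformed into its own nondegenerate solution of \eqref{eq-main} by a small motion of the critical values? Our argument would need estimates that are uniform in the number of saddles, and we do not have them.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, Topological classification of trigonometric polynomials and combinatorics of graphs with an equal number of vertices and edges, \emph{Funct. Anal. Appl.} 30 (1996), 1--14.

\bibitem{Bernstein} D.~N. Bernstein, The number of roots of a system of equations, \emph{Funct. Anal. Appl.} 9 (1975), 183--185.

\bibitem{Boissy} C.~Boissy, Connected components of the strata of the moduli space of meromorphic differentials, \emph{Comment. Math. Helv.} 90 (2015), 255--286.

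\bibitem{BD} J.-Y. Briend and J.~Duval, Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\mathbb{CP}^k$, \emph{Acta Math.} 182 (1999), 143--157.

\bibitem{DK} J.~J. Duistermaat and W.~van der Kallen, Constant terms in powers of a Laurent polynomial, \emph{Indag. Math.} 9 (1998), 221--231.

\bibitem{ESV} D.~Erman, G.~G. Smith, and A.~V\'arilly-Alvarado, Laurent polynomials and Eulerian numbers, \emph{J. Combin. Theory Ser. A} 118 (2011), 396--402.

\bibitem{GT} Q.~Gendron and G.~Tahar, Isoresidual fibration and resonance arrangements, \emph{Lett. Math. Phys.} 112 (2022), Paper No.~33.

\bibitem{LP} T.~Lam and A.~Postnikov, Alcoved polytopes, I, \emph{Discrete Comput. Geom.} 38 (2007), 453--478.

\bibitem{Liu} R.~I. Liu, Laurent polynomials, Eulerian numbers, and Bernstein's theorem, arXiv:1309.3354 (2013).

\bibitem{Stanley} R.~P. Stanley, Eulerian partitions of a unit hypercube, in \emph{Higher Combinatorics} (M.~Aigner, ed.), Reidel, Dordrecht, 1977, p.~49.

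\bibitem{Sturmfels} B.~Sturmfels, \emph{Solving Systems of Polynomial Equations}, CBMS Regional Conference Series in Mathematics 97, Amer. Math. Soc., Providence, 2002.

\bibitem{Sugiyama} T.~Sugiyama, The moduli space of polynomial maps and their fixed-point multipliers, \emph{Adv. Math.} 322 (2017), 132--185.

\end{thebibliography}

\end{document}
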